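\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{{\rm E}}
\renewcommand{\Pr}{{\rm Pr}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{prop}{Proposition}

\title{Ramsey and Tur\'an Problems on Boolean Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $2$-dimensional Boolean algebra consists of two incomparable sets together with their union and their intersection. Let $\chi(n,2)$ be the least number of colors with which the subsets of an $n$-set can be colored so that no such algebra is monochromatic. Gunderson, R\"odl, and Sidorenko proved that $(\frac34-o(1))\sqrt n\le\chi(n,2)\le(1+o(1))\sqrt n$. We close this gap by showing that $\chi(n,2)=(1+o(1))\sqrt n$. We also show that the largest Lubell function of a family with no such algebra is $(1+o(1))\sqrt n$.

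Both results follow from an LYM-type inequality for short windows of a random chain. The same inequality places the constant in the Erd\H{o}s--Kleitman theorem, on the largest size of such a family, between $0.708$ and $\pi^{-1/4}<0.752$. In addition, we obtain asymptotically sharp results for ladders, and improved constants for Boolean algebras of every dimension.
\end{abstract}

\section{Introduction}
Let $X_0,X_1,\ldots,X_d$ be pairwise disjoint subsets of $[n]:=\{1,\ldots,n\}$, of which only $X_0$ may be empty. The $2^d$ sets
\[X_0\cup\bigcup_{i\in I}X_i\qquad(I\subseteq[d])\]
form a {\em $d$-dimensional Boolean algebra}, or a $\B_d$. A $\B_1$ is a pair of comparable sets. A $\B_2$ is a quadruple $A\cap B$, $A$, $B$, $A\cup B$ in which $A$ and $B$ are incomparable. We write $b(n,d)$ for the largest size of a $\B_d$-free family $\F\subseteq2^{[n]}$, and $\chi(n,d)$ for the least number of $\B_d$-free families into which $2^{[n]}$ can be partitioned. This paper is mainly about the following question.

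\medskip
{\bf The partition problem:} What is the asymptotic value of $\chi(n,2)$?
\medskip

We first recall what is known. For $d=1$ we have $\chi(n,1)=n+1$, and Sperner's theorem gives $b(n,1)=\binom{n}{\lfloor n/2\rfloor}$. Erd\H{o}s and Kleitman \cite{EK} proved that $b(n,2)$ has order $2^nn^{-1/4}$. Gunderson, R\"odl, and Sidorenko \cite{GRS} found the order of $\chi(n,2)$:
\begin{equation}\label{eq:grs}
\left(\tfrac34-o(1)\right)\sqrt n\le\chi(n,2)\le(1+o(1))\sqrt n.
\end{equation}
They also proved $b(n,d)=O_d(2^nn^{-1/2^d})$ for every $d$. Johnston, Lu, and Milans \cite{JLM} studied these problems through the Lubell function $h_n(\F)=\sum_{A\in\F}\binom n{|A|}^{-1}$. They showed that, for large $n$, every $\B_d$-free family satisfies
\begin{equation}\label{eq:jlm}
h_n(\F)\le2(n+1)^{1-2^{1-d}}.
\end{equation}
From this they deduced $b(n,d)\le C2^nn^{-1/2^d}$ with an absolute constant $C$, and a better lower bound on $\chi(n,d)$ for $d\ge3$. For $d=2$ their argument gives $h_n(\F)\le(\sqrt2+o(1))\sqrt n$, which is not enough to improve \eqref{eq:grs}. To our knowledge, the constant $\frac34$ has not been improved. The complementary problem of Erd\H{o}s and Ulam, in which there are two colors and one looks for a large monochromatic sublattice, has been studied recently in \cite{BMB}.

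Our proofs combine two known ideas. The first, from \cite{JLM}, is to count the pairs of members of $\F$ on a random chain by means of the families $\F_X$ defined in Section~2. The second is the window argument of Erd\H{o}s and Tur\'an \cite{ET} for Sidon sets, whose error term was sharpened by Lindstr\"om \cite{Lin} and Cilleruelo \cite{Cil}. The levels at which a chain meets a $\B_2$-free family need not form a Sidon set. However, each difference occurs at most once {\em in expectation}, and this is all that the window argument requires.

In Section 2 we set up the notation and prove the window lemma. In Section 3 we bound the Lubell function. In Section 4 we solve the partition problem, in the form
\[\sqrt{n+1}-\sqrt[4]{n+1}<\chi(n,2)\le\sqrt n+O(n^{0.2625}).\]
We also solve the corresponding problem for ladders, which are sublattices formed by two parallel chains.

In Section 5 we turn to the size of a family and prove
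\[(0.708-o(1))\frac{2^n}{n^{1/4}}\le b(n,2)\le(\pi^{-1/4}+o(1))\frac{2^n}{n^{1/4}}.\]
These bounds differ by about $6\%$. We do not determine the constant for $b(n,2)$, but we show that the upper bound is asymptotically exact for long ladders. Section 6 treats all dimensions, and replaces the factor $2$ in \eqref{eq:jlm} by $1+o(1)$. The last section relates the remaining gap to a problem on Sidon sets.

\section{Random chains and windows}
\subsection{Notation}
Let $\F$ be a family of subsets of an $n$-set. Its {\em density} at level $i$ is
\[p_i(\F):=\frac{|\{A\in\F\colon|A|=i\}|}{\binom ni}\qquad(0\le i\le n),\]
and we set $p_i(\F):=0$ for all other integers $i$. Let $C_0\subset C_1\subset\cdots\subset C_n$ be a uniformly random maximal chain. Then $p_i(\F)=\Pr(C_i\in\F)$. Hence the Lubell function
\[h_n(\F)=\sum_ip_i(\F)\]
is the average number of members of $\F$ on a maximal chain. In particular, $h_n(\F)\le t$ whenever $\F$ contains no chain of $t+1$ sets. For $t=1$ this is the LYM inequality \cite{Lub}.

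We say that $\F$ {\em lies in $L$ levels} if the sizes of its members belong to an interval of $L$ consecutive integers. For integers $u\ge1$ and $j$, define the {\em window sum}
\[P^u_j(\F):=p_j(\F)+p_{j+1}(\F)+\cdots+p_{j+u-1}(\F).\]
Every level belongs to $u$ windows, so
\begin{equation}\label{eq:sum}
\sum_{j\in\Z}P^u_j(\F)=u\,h_n(\F).
\end{equation}
If $\F$ lies in $L$ levels, then at most $L+u-1$ terms of this sum are nonzero.

\begin{definition}
A {\em ladder} $\La_t$ consists of a chain $A_0\subsetneq A_1\subsetneq\cdots\subsetneq A_t$ together with the sets $A_0\cup X,\ldots,A_t\cup X$, where $X$ is a nonempty set disjoint from $A_t$.
\end{definition}

Thus $\La_1$ is the same as $\B_2$.

\begin{definition}
A set $S$ of integers is a {\em $t$-Sidon set} if, for every $k\ge1$, there are at most $t$ integers $i$ with $i,i+k\in S$. A $1$-Sidon set is called a {\em Sidon set}.
\end{definition}

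{\bf Example 1:} For $S\subseteq\{0,\ldots,n\}$, let $\F(S)$ be the family of all subsets of $[n]$ whose size belongs to $S$. Then $h_n(\F(S))=|S|$. If $S$ is $t$-Sidon, then $\F(S)$ is $\La_t$-free. Indeed, a ladder would give $t+1$ distinct integers $i=|A_0|,\ldots,|A_t|$ with $i,i+|X|\in S$.

\subsection{The window lemma}
For $\F\subseteq2^{[n]}$ and a nonempty set $X\subseteq[n]$, let
\[\F_X:=\{A\subseteq[n]\setminus X\colon A\in\F\mbox{ and }A\cup X\in\F\}.\]
We regard $\F_X$ as a family on the ground set $[n]\setminus X$. The following facts are immediate from the definitions.

\begin{prop}\label{p:shift}
Let $\F\subseteq2^{[n]}$, and let $X\subseteq[n]$ be nonempty.
\begin{enumerate}
\item If $\F$ is $\La_t$-free, then $\F_X$ has no chain of $t+1$ sets, and so $h_{n-|X|}(\F_X)\le t$.
\item If $\F$ is $\B_d$-free and $d\ge2$, then $\F_X$ is $\B_{d-1}$-free.
\item If $\F$ lies in $L$ levels, then so does $\F_X$.
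\end{enumerate}
\end{prop}

We write $\E_k$ for the average over all $k$-subsets $X$ of $[n]$. When $k>n$, this average is defined to be $0$.

\begin{lemma}{\bf (Windows)}\label{l:window}
For every $\F\subseteq2^{[n]}$ and all integers $u\ge1$ and $j$,
\[P^u_j(\F)^2\le P^u_j(\F)+2\sum_{k=1}^{u-1}\E_k\,P^{u-k}_j(\F_X).\]
\end{lemma}

{\bf Proof:} Let $a_i$ be the indicator of the event $C_i\in\F$, with $a_i=0$ for $i\notin\{0,\ldots,n\}$. Suppose that $0\le i<i+k\le n$. The set $X=C_{i+k}\setminus C_i$ is a uniformly random $k$-set. Given $X$, the set $C_i$ is a uniformly random $i$-subset of $[n]\setminus X$. Therefore
\begin{equation}\label{eq:pairs}
\E(a_ia_{i+k})=\E_k\,p_i(\F_X).
\end{equation}
For all other integers $i$ and $k\ge1$, both sides of \eqref{eq:pairs} vanish.

Now put $W=a_j+\cdots+a_{j+u-1}$. Then $\E(W)=P^u_j(\F)$ and
\[W^2=W+2\sum_{k=1}^{u-1}\ \sum_{i=j}^{j+u-k-1}a_ia_{i+k}.\]
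Take expectations, and use \eqref{eq:pairs} and $\E(W)^2\le\E(W^2)$. \hfill$\square$

\section{The Lubell function}

\begin{theorem}\label{t:l2}
If $\F\subseteq2^{[n]}$ is $\La_t$-free, then for every integer $u\ge1$,
\[\sum_{j\in\Z}P^u_j(\F)^2\le u\,h_n(\F)+t\,u(u-1).\]
\end{theorem}

{\bf Proof:} Sum the inequality of Lemma \ref{l:window} over $j$. By \eqref{eq:sum} and Proposition \ref{p:shift}, we have $\sum_jP^{u-k}_j(\F_X)\le(u-k)t$ for every $k$-set $X$. Finally, $2\sum_{k=1}^{u-1}(u-k)=u(u-1)$. \hfill$\square$

\begin{theorem}\label{t:lubell}
Suppose that $\F\subseteq2^{[n]}$ lies in $L$ levels.
\begin{enumerate}
\item If $\F$ is $\B_2$-free, then $h_n(\F)<L^{1/2}+L^{1/4}+\frac12$.
\item If $\F$ is $\La_t$-free, then $h_n(\F)\le\sqrt{t(L+L^{3/4})}+L^{1/4}+1$.
\end{enumerate}
\end{theorem}

{\bf Proof:} Let $\F$ be $\La_t$-free. Write $h=h_n(\F)$, $y=L^{1/4}$, and $u=\lceil y^3\rceil$, so that $u-1<y^3\le u$. We may assume $h\ge1$. By \eqref{eq:sum}, the Cauchy--Schwarz inequality, and Theorem \ref{t:l2},
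\[(uh)^2\le(L+u-1)\big(uh+tu(u-1)\big).\]
Since $t\ge1$, it follows that
\begin{equation}\label{eq:quad}
h^2\le(y^4+y^3)\left(t+\frac{h-1}{y^3}\right)=t(y^4+y^3)+(y+1)(h-1).
\end{equation}
For $\alpha,\beta\ge0$, the inequality $h^2\le\alpha h+\beta$ implies $h\le\alpha+\sqrt\beta$. This proves item 2.

When $t=1$, inequality \eqref{eq:quad} reads
\[h(h-y-1)\le y^4+y^3-y-1.\]
At $h_0=y^2+y+\frac12$, the left side equals $y^4+y^3-\frac y2-\frac14$, which exceeds the right side. The left side is increasing for $h\ge h_0$. Hence $h<h_0$, which is item 1. \hfill$\square$

\section{Partitions}

We need two classical results.

\medskip
{\bf Theorem (Singer \cite{Singer}):} Let $q$ be a prime power and $m=q^2+q+1$. There is a set $D\subseteq\Z/m\Z$ of size $q+1$ such that every nonzero residue has exactly one representation as a difference of two elements of $D$.

\medskip
{\bf Theorem (Baker, Harman, and Pintz \cite{BHP}):} For all sufficiently large $x$, the interval $[x-x^{0.525},x]$ contains a prime.
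\medskip

Let $I$ be an interval of at most $m$ integers. The integers of $I$ whose residues lie in a given translate of $D$ form a Sidon set. The $q+1$ translates $D-x$ with $x\in D$ cover $\Z/m\Z$. Thus
\begin{equation}\label{eq:singer}
\mbox{$I$ can be partitioned into at most $q+1$ Sidon sets.}
\end{equation}
The upper bound in the next theorem is the coloring behind \eqref{eq:grs}. We include it for completeness.

\begin{theorem}\label{t:main}
For every $n\ge1$,
\[\chi(n,2)>\sqrt{n+1}-\sqrt[4]{n+1}.\]
Moreover, $\chi(n,2)\le\sqrt n+O(n^{0.2625})$. The largest Lubell function of a $\B_2$-free family $\F\subseteq2^{[n]}$ is $\sqrt n+O(n^{0.2625})$.
\end{theorem}

{\bf Proof:} Put $y=(n+1)^{1/4}$. Suppose that $2^{[n]}$ is partitioned into $\B_2$-free families $\F_1,\ldots,\F_r$. Their Lubell functions add up to $h_n(2^{[n]})=y^4$. By Theorem \ref{t:lubell}, each of them is less than $y^2+y+\frac12$. Since
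\[(y^2-y)\left(y^2+y+\tfrac12\right)=y^4-\tfrac12y^2-\tfrac12y<y^4,\]
we get $r>y^2-y$.

For the upper bound, choose a prime $q\ge\sqrt n$ with $q=\sqrt n+O(n^{0.2625})$. By \eqref{eq:singer}, the set $\{0,\ldots,n\}$ is the disjoint union of at most $q+1$ Sidon sets $S$. The corresponding families $\F(S)$ partition $2^{[n]}$, and they are $\B_2$-free by Example 1.

One of these families has Lubell function at least $(n+1)/(q+1)=\sqrt n-O(n^{0.2625})$. Together with Theorem \ref{t:lubell}, this gives the last assertion. \hfill$\square$

\medskip
For longer ladders we use a quotient of Bose's Sidon sets \cite{Bose}, a standard way of producing $t$-Sidon sets.

\begin{theorem}\label{t:ladder}
Fix $t\ge1$. The least number of $\La_t$-free families that partition $2^{[n]}$ is $(1+o(1))\sqrt{n/t}$. The largest Lubell function of an $\La_t$-free family is $(1+o(1))\sqrt{tn}$.
\end{theorem}

{\bf Proof:} By Theorem \ref{t:lubell}, every $\La_t$-free family has Lubell function at most $(1+o(1))\sqrt{tn}$. As in the previous proof, it remains to partition $\{0,\ldots,n\}$ into at most $(1+o(1))\sqrt{n/t}$ sets that are $t$-Sidon.

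By the prime number theorem for arithmetic progressions, there is a prime $q\equiv1\pmod t$ such that $q=(1+o(1))\sqrt{tn}$ and $m:=(q^2-1)/t>n$. Let $H$ be the subgroup of order $t$ in $\mathbb F_q^*$. The group $G=\mathbb F_{q^2}^*/H$ is cyclic of order $m$.

Fix $\theta\in\mathbb F_{q^2}\setminus\mathbb F_q$. The lines $\ell_c=c\theta+\mathbb F_q$ with $c\in\mathbb F_q^*$ partition $\mathbb F_{q^2}\setminus\mathbb F_q$, and $\gamma\ell_c=\ell_{\gamma c}$ for $\gamma\in\mathbb F_q^*$. So $\ell_c$ maps injectively to $G$, and its image $D_c$ depends only on the coset $cH$. The $(q-1)/t$ distinct sets $D_c$ partition the complement of the subgroup $\mathbb F_q^*/H$.

Let $g\in G$ be different from the identity. An ordered pair of elements of $D_c$ with ratio $g$ comes from points $x,\gamma x\in\ell_c$, where $\gamma\ne1$ is one of the $t$ elements of the coset $g$. If $\gamma\in\mathbb F_q$, then $\ell_c$ and $\gamma^{-1}\ell_c$ are disjoint. Otherwise these two lines are not parallel, and they meet in one point. Hence there are at most $t$ such pairs.

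Identify $G$ with $\Z/m\Z$, represented by $\{0,\ldots,m-1\}$. Each $D_c$ becomes a $t$-Sidon set. The subgroup $\mathbb F_q^*/H$ becomes an arithmetic progression with fewer than $q$ terms. By \eqref{eq:singer}, applied to the indices of its terms, this progression splits into $O(\sqrt q)$ Sidon sets. In total we have used $(q-1)/t+O(\sqrt q)=(1+o(1))\sqrt{n/t}$ sets. \hfill$\square$

\section{The size of a family}

Put $w_i=2^{-n}\binom ni$ for $0\le i\le n$, and $w_i=0$ otherwise. Let $w_*=\max_iw_i=O(n^{-1/2})$. For a sequence indexed by $\Z$, we write $\|\cdot\|_s$ for its $\ell^s$-norm. We also write $P^u(\F)$ for the sequence $(P^u_j(\F))_{j\in\Z}$.

\begin{lemma}\label{l:holder}
Let $s,s'>1$ satisfy $\frac1s+\frac1{s'}=1$. For every $\F\subseteq2^{[n]}$ and every integer $u\ge1$,
\[\frac{|\F|}{2^n}\le\frac{\|P^u(\F)\|_s}{u}\left(\|w\|_{s'}^{s'}+(u-1)w_*^{s'}\right)^{1/s'}.\]
\end{lemma}

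{\bf Proof:} Let $\hat w_j=\max\{w_j,\ldots,w_{j+u-1}\}$. Then
\[u\,\frac{|\F|}{2^n}=\sum_j\sum_{i=j}^{j+u-1}p_i(\F)w_i\le\sum_jP^u_j(\F)\hat w_j\le\|P^u(\F)\|_s\,\|\hat w\|_{s'}.\]
The sequence $w$ is unimodal. Up to a shift of the index, $\hat w$ is therefore obtained from $w$ by inserting $u-1$ extra copies of $w_*$. \hfill$\square$

\medskip
The {\em middle part} $\F'$ of $\F$ consists of the members $A$ with $\big||A|-\frac n2\big|\le\sqrt{n\ln n}$. It lies in $L=O(\sqrt{n\ln n})$ levels, and Hoeffding's inequality gives
\begin{equation}\label{eq:tail}
|\F|\le|\F'|+2n^{-2}2^n.
\end{equation}

\begin{theorem}\label{t:size}
Uniformly in $t\ge1$, every $\La_t$-free family $\F\subseteq2^{[n]}$ satisfies
\[|\F|\le(1+o(1))\frac{\sqrt t\,2^n}{(\pi n)^{1/4}}.\]
If $t/\ln n\to\infty$ and $t=o(\sqrt n)$, then this bound is asymptotically attained.
\end{theorem}

{\bf Proof:} Take $u=\lceil n^{3/8}\rceil$. By Theorem \ref{t:lubell}, $h_n(\F')=O(\sqrt{tL})=o(tu)$. Theorem \ref{t:l2} now gives
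\[\|P^u(\F')\|_2\le(1+o(1))\,u\sqrt t.\]
We have
\[\|w\|_2^2=4^{-n}\binom{2n}{n}=\frac{1+o(1)}{\sqrt{\pi n}}\qquad\mbox{and}\qquad uw_*^2=O(n^{-5/8}).\]
The upper bound follows from Lemma \ref{l:holder} with $s=2$, together with \eqref{eq:tail}.

For the construction, fix $0<\epsilon<1$ and put
\[\rho_i=(1-\epsilon)\sqrt t\,\frac{w_i}{\|w\|_2}.\]
Since $t=o(\sqrt n)$, we have $\max_i\rho_i=o(1)$. Form a random set $S$ by including each $i$ independently with probability $\rho_i$.

Fix $k\in[n]$. By the Cauchy--Schwarz inequality, the expected number of integers $i$ with $i,i+k\in S$ is at most $\sum_i\rho_i^2\le(1-\epsilon)t$. Split this count into two sums according to the parity of $\lfloor i/k\rfloor$. Each is a sum of independent indicators with mean at most $t$. By Bernstein's inequality, each exceeds its mean by more than $\epsilon t/2$ with probability at most $e^{-\epsilon^2t/10}$. Hence $S$ is $t$-Sidon with probability at least $1-2ne^{-\epsilon^2t/10}=1-o(1)$.

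The random variable $Y=2^{-n}|\F(S)|=\sum_{i\in S}w_i$ has mean $(1-\epsilon)\sqrt t\,\|w\|_2$. Its variance is at most $w_*\E(Y)=o(\E(Y)^2)$. By Chebyshev's inequality, some $t$-Sidon set $S$ satisfies $Y\ge(1-\epsilon-o(1))\sqrt t\,(\pi n)^{-1/4}$. Since $\epsilon$ is arbitrary, the result follows from Example 1. \hfill$\square$

\medskip
Let $Z$ be a standard normal random variable, and define
\[\kappa:=\max_{c>0}\frac{\Pr(|Z|\le c)}{\sqrt c}.\]
Taking $c=1.4$ shows that $\kappa>0.708$.

\begin{corollary}\label{c:EK}
We have
\[(\kappa-o(1))\frac{2^n}{n^{1/4}}\le b(n,2)\le(\pi^{-1/4}+o(1))\frac{2^n}{n^{1/4}}.\]
\end{corollary}

{\bf Proof:} The upper bound is the case $t=1$ of Theorem \ref{t:size}. For the lower bound we follow Erd\H{o}s and Kleitman \cite{EK} and use a Sidon set of central levels. Fix $c>0$, and choose a prime $q$ with $m=q^2+q+1=(c+o(1))\sqrt n$. Let $I$ consist of $m$ consecutive integers nearest to $n/2$. By the central limit theorem,
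\[\sum_{i\in I}w_i=\Pr(|Z|\le c)+o(1).\]
By \eqref{eq:singer}, some Sidon set $S\subseteq I$ carries at least a fraction $1/(q+1)=(1+o(1))c^{-1/2}n^{-1/4}$ of this weight. The family $\F(S)$ is $\B_2$-free. \hfill$\square$

\section{Higher dimensions}

The window lemma can be iterated, and each step doubles the exponent of the norm. The case $d=1$ of the following theorem is the LYM inequality.

\begin{theorem}\label{t:high}
Suppose that $\F\subseteq2^{[n]}$ is $\B_d$-free and lies in $L$ levels. Then, for every integer $u\ge1$,
\[\|P^u(\F)\|_{2^{d-1}}\le u+\sum_{i=1}^{d-1}(L+u)^{1/2^i}.\]
\end{theorem}

{\bf Proof:} We use induction on $d$. For $d=1$, the family is an antichain, and \eqref{eq:sum} gives $\|P^u(\F)\|_1\le u$.

Let $d\ge2$, and put
\[s=2^{d-1},\qquad x=\|P^u(\F)\|_s,\qquad R=\sum_{i=1}^{d-2}(L+u)^{1/2^i}.\]
Take $\ell^{s/2}$-norms in Lemma \ref{l:window}. Since $s/2\ge1$, the triangle inequality gives
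\[x^2\le\|P^u(\F)\|_{s/2}+2\sum_{k=1}^{u-1}\E_k\|P^{u-k}(\F_X)\|_{s/2}.\]
The sequence $P^u(\F)$ has fewer than $L+u$ nonzero terms. So the first term on the right is at most $(L+u)^{1/s}x$, by H\"older's inequality. By Proposition \ref{p:shift} and the inductive hypothesis, $\|P^{u-k}(\F_X)\|_{s/2}\le u-k+R$. Therefore
\[x^2\le(L+u)^{1/s}x+u(u-1)+2(u-1)R\le(L+u)^{1/s}x+(u+R)^2.\]
This implies $x\le(L+u)^{1/s}+u+R$, as required. \hfill$\square$

\begin{corollary}\label{c:high}
Fix $d\ge2$, and let
\[c_d:=\left(\frac2\pi\right)^{1/2^d}\left(1-2^{1-d}\right)^{(1-2^{1-d})/2}<1.\]
The following statements hold as $n\to\infty$.
\begin{enumerate}
\item Every $\B_d$-free family $\F\subseteq2^{[n]}$ satisfies $h_n(\F)\le(1+O(n^{-1/4}))\,n^{1-2^{1-d}}$.
\item $\chi(n,d)\ge(1-O(n^{-1/4}))\,n^{2^{1-d}}$.
\item $b(n,d)\le(c_d+o(1))\,2^nn^{-1/2^d}$.
\end{enumerate}
\end{corollary}

{\bf Proof:} Put $s=2^{d-1}$ and $s'=s/(s-1)$. For item 1, take $L=n+1$ and $u=\lceil n^{3/4}\rceil$. By \eqref{eq:sum}, H\"older's inequality, and Theorem \ref{t:high},
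\[u\,h_n(\F)\le(L+u)^{1-1/s}\big(u+O(\sqrt n)\big).\]
Dividing by $u$ gives item 1. Item 2 follows, because the Lubell functions of the color classes add up to $n+1$.

For item 3, apply Theorem \ref{t:high} to the middle part $\F'$ with $u=\lceil n^{3/8}\rceil$. Here $\sqrt{L+u}=o(u)$, so $\|P^u(\F')\|_s\le(1+o(1))u$. By the local central limit theorem,
\[\|w\|_{s'}^{s'}=(1+o(1))\frac{1}{\sqrt{s'}}\left(\frac{\pi n}{2}\right)^{(1-s')/2}.\]
The term $uw_*^{s'}=O(n^{3/8-s'/2})$ is of smaller order. Lemma \ref{l:holder} now gives
\[\frac{|\F'|}{2^n}\le(1+o(1))\left(\frac{\pi n}{2}\right)^{-1/(2s)}(s')^{-1/(2s')}=(c_d+o(1))\,n^{-1/2^d}.\]
Together with \eqref{eq:tail}, this completes the proof. \hfill$\square$

\medskip
For $d=2$, items 1 and 2 are asymptotically sharp by Theorem \ref{t:main}. For $d\ge3$, the corollary improves only the constants in \cite{JLM}, and we make no claim that the exponents are best possible.

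\section{Connections to Sidon sets}

Theorems \ref{t:main} and \ref{t:ladder} show that, for partitions and for the Lubell function, arbitrary families do asymptotically no better than unions of full levels. The same is true for the size of a family, as long as the binomial coefficients involved are nearly equal.

\begin{corollary}
Let $L\to\infty$ with $L=o(\sqrt n)$. The largest $\B_2$-free family contained in the $L$ middle levels of $2^{[n]}$ has size $(1+o(1))\sqrt L\binom{n}{\lfloor n/2\rfloor}$.
\end{corollary}

{\bf Proof:} Every family satisfies $|\F|\le h_n(\F)\binom{n}{\lfloor n/2\rfloor}$, so the upper bound follows from Theorem \ref{t:lubell}. By \eqref{eq:singer}, the $L$ middle levels contain a Sidon set of at least $(1-o(1))\sqrt L$ levels. Each of these levels has $(1-o(1))\binom{n}{\lfloor n/2\rfloor}$ members. \hfill$\square$

\medskip
The gap in Corollary \ref{c:EK} comes from the variation of the binomial coefficients. Singer's sets give a constant density on an interval of levels, while the upper bound corresponds to a density proportional to $\binom ni$. When each difference may be repeated many times, a random set achieves this density, as in Theorem \ref{t:size}. We do not know whether a Sidon set can do so. Define
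\[\sigma(n):=\max\left\{\sum_{i\in S}\binom ni\colon S\subseteq\{0,\ldots,n\}\mbox{ is a Sidon set}\right\}.\]
Then $\sigma(n)\le b(n,2)$. The proof of Corollary \ref{c:EK} shows that $b(n,2)\le1.061\,\sigma(n)$ for all large $n$.

\begin{conjecture}
We have $b(n,2)=(1+o(1))\,\sigma(n)$.
\end{conjecture}

A construction of Sidon sets showing that $\sigma(n)\ge(1-o(1))2^n(\pi n)^{-1/4}$ would prove this conjecture. It would also determine the constant in the Erd\H{o}s--Kleitman theorem.

\end{document}
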